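\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\DD}{\textsc{Degree-Drop}}

\title{A Short Proof for Near-Optimal\\ Distributed Ruling Sets in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A $2$-ruling set of a graph is an independent set that is at most two hops away from every node. Baumecker, Maus, and Uitto showed that on trees such a set can be found, with high probability, in $O(\log\log n)$ rounds of the LOCAL model. We give a short proof of their theorem. The new step is to assign one independent trial to each edge that leaves a subtree of high-degree nodes. A single union bound then shows that the nodes on which a degree reduction fails form components of $O(\log n)$ nodes, however large the degrees are. The proof needs no concentration inequality, shattering lemma, or network decomposition. The only result it takes from the literature is Linial's coloring of constant-degree graphs.

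\section{Introduction}

An independent set $S$ of a graph is a \emph{$\beta$-ruling set} if every node has distance at most $\beta$ to $S$. The case $\beta=1$ is a maximal independent set (MIS). On trees, passing from $\beta=1$ to $\beta=2$ makes the distributed problem exponentially easier. This was shown by Baumecker, Maus, and Uitto~\cite{BMU25}, and extended to graphs of low arboricity by Baumecker, Latypov, Maus, and Uitto~\cite{BLMU26}. Both algorithms mostly repeat a simple step in the style of Luby, but their analyses call on much heavier tools. We show that trees need none of these tools.

\subsection{Our Contributions}

In the LOCAL model~\cite{Lin92}, the $n$ nodes of the input graph exchange messages of any size with their neighbors in synchronous rounds, and only rounds are counted. Nodes have distinct $O(\log n)$-bit identifiers and private randomness, and they know $n$ (a polynomial upper bound suffices). Each node must decide whether it belongs to the output. We give a new proof of the main theorem of~\cite{BMU25}.

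\begin{theorem}\label{thm:trees}
For every constant $c>0$, a $2$-ruling set of an $n$-node tree can be computed in $O(\log\log n)$ rounds of the LOCAL model, with failure probability at most $n^{-c}$.
\end{theorem}

The proof is contained in Sections~\ref{sec:prelim} and~\ref{sec:trees}. It treats all degrees, from $n$ down to a constant, with one procedure and one estimate. The same procedure also gives the other two theorems of~\cite{BMU25}, for which that paper designs a second degree reduction. We derive them in Section~\ref{sec:girth}, using the algorithms of~\cite{GG24} for the last step, as~\cite{BMU25} does.

\begin{theorem}\label{thm:girth}
In graphs of girth at least $7$, one can compute w.h.p.\ a $2$-ruling set in $\widetilde O(\log^{5/3}\log n)$ rounds, and an $O(\log\log\log n)$-ruling set in $\widetilde O(\log\log n)$ rounds.
\end{theorem}

\subsection{Technical Overview}

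We keep the outer loop of~\cite{BMU25}. If all degrees are at most $\Delta$, call a node \emph{heavy} when its degree exceeds $\Delta^{3/4}$. An iteration selects a random independent set and deletes everything within two hops of it. The surviving heavy nodes are put aside and their neighbors are deleted, so the degree bound falls to $\Delta^{3/4}$. After $O(\log\log n)$ iterations it is a constant. The difficulty is to find an MIS of the nodes put aside.

\paragraph{The Obstacle.}
The usual shattering argument bounds the survival probability of a single node, and obtains independence by keeping only nodes that are far apart. This thinning leads to components of size $\poly(\Delta)\log n$, which is too much for large $\Delta$. The existing proofs work around the factor $\poly(\Delta)$ in one of two ways.
\begin{itemize}[itemsep=2pt]
\item The main proof in~\cite{BMU25} bounds the survival probability using Chernoff bounds and the conditional densities of the ranks. It deduces that each component has a small distance-$O(1)$ dominating set, and applies a network decomposition theorem for such trees~\cite{CHLPU20}.
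\item Alternatively, one first reaches degree $\poly\log n$ with high probability, and then changes to a second algorithm with its own shattering analysis. In~\cite[Section~4]{BMU25}, the second algorithm is the one from the main proof. In~\cite{BLMU26}, it is Ghaffari's MIS algorithm~\cite{Gha16}.
\end{itemize}

\paragraph{Our Analysis: Counting Boundary Edges.}
In a tree, no thinning is needed. A subtree of $m$ heavy nodes has only $m-1$ edges, so at least $m(\Delta^{3/4}-2)$ edges leave it, and these edges lead into disjoint branches. We show that each branch, using only its own randomness, covers the heavy node it hangs from with probability at least $1/(2\sqrt\Delta)$. Hence the subtree survives with probability $\exp(-\Omega(m\Delta^{1/4}))$. There are at most $n\Delta^{2m}$ subtrees with $m$ nodes, so w.h.p.\ all components have $O(\log n)$ nodes. On components this small, repeatedly peeling off low-degree nodes yields an MIS in $O(\log\log n)$ rounds.

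\subsection{Related Work}

\paragraph{Lower bounds.}
Randomized algorithms need $\Omega(\log\log n/\log\log\log n)$ rounds to find a $2$-ruling set of a tree~\cite{BBO22,BBKO22}. Theorem~\ref{thm:trees} is within a triple-logarithmic factor of this bound.

\paragraph{Randomized algorithms.}
Selecting random local minima goes back to~\cite{Lub86,ABI86}. We combine a competition among all nodes with one among low-degree nodes only. This idea appears in the high-girth algorithm of~\cite{BMU25}, and in almost our form in~\cite{BLMU26}, and both papers use the case distinction of Lemma~\ref{lem:branch}. With read-$k$ and correlation inequalities, \cite{BLMU26} reaches arboricity $O(\log\log n)$, a generality that we do not attempt. Putting nodes aside while deleting their neighbors is already used in~\cite{KP12}.

In the analysis, comparing a node with its children only is due to Lenzen and Wattenhofer~\cite{LW11}. The disjoint events in Lemma~\ref{lem:branch} are adapted from M\'etivier, Robson, Saheb-Djahromi, and Zemmari~\cite{MRSZ11}. Union bounds over connected sets underlie shattering arguments in general~\cite{Bec91,BEPS16}, and charging a set for its boundary is familiar from Peierls-type arguments in percolation. Our contribution is to confine each trial to one branch and to use all branches of a subtree at once, which removes the factor $\poly(\Delta)$.

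\paragraph{Deterministic algorithms.}
Our clean-up is the simplest case of the peeling method of Barenboim and Elkin~\cite{BE10}. We include its short proof.

\section{Preliminaries \& Notation}\label{sec:prelim}

We write $N(v)$ for the set of neighbors of $v$. For a node set $X$, the sets $N[X]$ and $N_2[X]$ consist of the nodes at distance at most $1$ and at most $2$ from $X$, including $X$ itself. We call $X$ \emph{connected} if the induced subgraph $G[X]$ is. When nodes carry ranks, a \emph{local minimum} of a graph is a node whose rank is smaller than the ranks of all its neighbors in that graph.

We fix a constant $\Delta_0\ge 16$ such that
\begin{equation}\label{eq:const}
\exp\Bigl(-\frac{\Delta^{3/4}-2}{2\sqrt\Delta}\Bigr)\le \Delta^{-15}\qquad\text{for all }\Delta\ge\Delta_0 .
\end{equation}
It exists because $\Delta^{1/4}$ grows faster than $\ln\Delta$. (For trees, $\Delta^{-3}$ would be enough.)

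\begin{observation}\label{obs:count}
A graph with at most $n$ nodes and degrees at most $D$, where $D\ge1$, has at most $nD^{2m}$ connected sets of $m$ nodes.
\end{observation}
\begin{proof}
Traversing a spanning tree shows that each such set is the node set of a walk with $2(m-1)$ steps.
\end{proof}

\begin{theorem}[Linial~\cite{Lin92}]\label{thm:linial}
A graph with degrees at most $D$ and distinct $O(\log n)$-bit identifiers can be properly colored with $O(D^2)$ colors, deterministically, in $O(\log^* n)$ rounds.
\end{theorem}

\section{Ruling Sets in Trees}\label{sec:trees}

Algorithm~\ref{alg:main} is the algorithm behind Theorem~\ref{thm:trees}. Degrees and neighborhoods always refer to the current graph $G$.

\begin{algorithm}[ht]
\caption{A $2$-ruling set of a tree $T$}\label{alg:main}
\begin{algorithmic}[1]
\State $G\gets T$, \ $\Delta\gets n$, \ $R\gets$ the least integer $i\ge0$ with $n^{(3/4)^i}\le\Delta_0$
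\For{$i=1,\dots,R$}
  \State $(S_i,W_i)\gets\DD(G,\Delta)$
  \State delete $N_2[S_i]\cup N[W_i]$ from $G$, and set $\Delta\gets\Delta^{3/4}$
\EndFor
\State $W_{R+1}\gets V(G)$
\State $Z\gets$ an MIS of $H:=T[W_1\cup\dots\cup W_{R+1}]$ \Comment{clean-up, Section~\ref{sec:cleanup}}
\State \Return $S_1\cup\dots\cup S_R\cup Z$
\Statex
\Procedure{Degree-Drop}{$G,\Delta$}
  \State call a node \emph{heavy} if its degree exceeds $\Delta^{3/4}$, and \emph{light} otherwise
  \State every node draws an independent uniform rank from $[0,1]$
  \State $A\gets$ the local minima of $G$
  \State $B\gets$ the local minima of the subgraph induced by the light nodes
  \State $S\gets A\cup(B\setminus N[A])$
  \State $W\gets$ the heavy nodes outside $N_2[S]$
  \State \Return $(S,W)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Degree drop]\label{lem:drop}
Let $G$ have at most $n$ nodes and degrees at most $\Delta$, where $\Delta\ge\Delta_0$. Then $\DD(G,\Delta)$ takes $O(1)$ rounds, and its output has the following properties.
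\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $S$ is independent, and $W$ is disjoint from $N_2[S]$.
\item Every node outside $N_2[S]\cup W$ has degree at most $\Delta^{3/4}$.
\item If $G$ is a forest and $m\ge1$ is an integer, then with probability at least $1-n2^{-m}$ every component of $G[W]$ has fewer than $m$ nodes.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:drop}, describe the clean-up in Section~\ref{sec:cleanup}, and combine the two in Section~\ref{sec:proof}.

\subsection{Degree Drop}\label{sec:drop}

We begin with the trial that belongs to a single edge $xu$. It is essential that the trial does not involve the rank of $x$.

\begin{lemma}\label{lem:branch}
Let $G$ be triangle-free with degrees at most $\Delta$, where $\Delta\ge16$. For every heavy node $x$ and every $u\in N(x)$, there is an event $E_{xu}$ of probability at least $1/(2\sqrt\Delta)$ that implies $x\notin W$. It depends only on the ranks of the nodes within distance $2$ of $u$ in $G-x$.
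\end{lemma}

\begin{proof}
Let $d$ be the degree of $u$, and call the $d-1$ nodes of $N(u)\setminus\{x\}$ the \emph{children} of $u$.

\smallskip\noindent\textbf{Case $d\le2\sqrt\Delta$.}
Let $E_{xu}$ be the event that $u$ has a smaller rank than all its children. It has probability $1/d\ge1/(2\sqrt\Delta)$. The node $u$ is light, because $2\sqrt\Delta\le\Delta^{3/4}$, and $x$ is not. Hence $E_{xu}$ implies $u\in B$. Then $u$ or one of its neighbors lies in $S$, so $x\in N_2[S]$.

\smallskip\noindent\textbf{Case $d>2\sqrt\Delta$.}
Say that a child $w$ \emph{wins} if it has the smallest rank in $(N(u)\cup N(w))\setminus\{x\}$, and let $E_{xu}$ be the event that some child wins. Each child wins with probability at least $1/(2\Delta)$. A winner has the smallest rank among the children, so at most one child wins. Therefore
\[
\Prob[E_{xu}]\ge\frac{d-1}{2\Delta}\ge\frac1{2\sqrt\Delta}.
\]
As no child is adjacent to $x$, a winner is a local minimum of $G$. It lies in $A\subseteq S$, so $x\in N_2[S]$.
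\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
The sets $A$ and $B$ are independent, hence so is $A\cup(B\setminus N[A])$. The rest of (a), property (b), and the running time are immediate from the procedure.

For (c), fix a connected set $X$ of $m$ heavy nodes. Call an edge $xu$ with $x\in X$ and $u\notin X$ a \emph{boundary edge}. Since $G[X]$ has $m-1$ edges, the number of boundary edges is
\[
\sum_{x\in X}\deg(x)-2(m-1)\ \ge\ m(\Delta^{3/4}-2).
\]
Root the tree containing $X$ at a node of $X$. As $X$ is connected, it contains all ancestors of its nodes. So for each boundary edge $xu$, the node $x$ is the parent of $u$, and the subtree rooted at $u$ avoids $X$. In particular none of these subtrees contains another, so they are pairwise disjoint. The event $E_{xu}$ depends only on ranks in the subtree rooted at $u$. Thus the events of all boundary edges are mutually independent. If $X\subseteq W$, then none of them occurs, and \eqref{eq:const} gives
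\[
\Prob[X\subseteq W]\ \le\ \Bigl(1-\frac1{2\sqrt\Delta}\Bigr)^{m(\Delta^{3/4}-2)}\ \le\ \Delta^{-15m}.
\]
Every component of $G[W]$ with at least $m$ nodes contains such a set $X$. By Observation~\ref{obs:count}, a component of this size exists with probability at most $n\Delta^{2m}\cdot\Delta^{-15m}\le n2^{-m}$.
\end{proof}

\subsection{Clean-up Phase}\label{sec:cleanup}

\begin{lemma}[cf.~\cite{BE10}]\label{lem:cleanup}
Let $m\ge2$ be known to all nodes. Let $H$ be a forest in which every component has fewer than $m$ nodes or has maximum degree at most $\Delta_0$. Then an MIS of $H$ can be computed deterministically in $O(\log m+\log^*n)$ rounds.
\end{lemma}

\begin{proof}
For $j=1,\dots,\lceil\log_2m\rceil$, remove all nodes with at most $\Delta_0$ remaining neighbors, and call them \emph{layer} $j$. A component of maximum degree at most $\Delta_0$ disappears in the first step. A forest has average degree below $2$, so at most half of its nodes have degree above $\Delta_0$. Each step therefore at least halves what is left of every other component, and all nodes receive a layer.

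Every layer induces a graph with degrees at most $\Delta_0$. By Theorem~\ref{thm:linial}, we can color all layers in parallel with $O(1)$ colors in $O(\log^*n)$ rounds. The pairs (layer, color) form a proper coloring of $H$ with $O(\log m)$ classes. Go through the classes, one per round, and let a node join the MIS if none of its neighbors has joined.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}\label{sec:proof}

\begin{proof}
Assume $n\ge2$. Run Algorithm~\ref{alg:main}, using Lemma~\ref{lem:cleanup} with $m=\lceil(c+2)\log_2n\rceil$ for the clean-up. By Lemma~\ref{lem:drop}(b), the degrees of $G$ never exceed the current value of $\Delta$. So Lemma~\ref{lem:drop} applies to every call, and $T[W_{R+1}]$ has degrees at most $\Delta_0$.

\smallskip\noindent\textbf{Separation.}
The sets $S_1,W_1,\dots,S_R,W_R,W_{R+1}$ are disjoint, and no edge of $T$ joins two of them. For $S_i$ and $W_i$, this is Lemma~\ref{lem:drop}(a). For all other pairs, it holds because $S_i$ and $W_i$ are deleted together with their neighbors before any later set is chosen.

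\smallskip\noindent\textbf{Error probability.}
Each call draws fresh ranks, so Lemma~\ref{lem:drop}(c) applies to it whatever happened before. Except with probability $Rn2^{-m}\le n^{-c}$, all components of $T[W_1],\dots,T[W_R]$ have fewer than $m$ nodes. In that case $H$ satisfies the hypothesis of Lemma~\ref{lem:cleanup}, by separation, and $Z$ is an MIS of $H$.

\smallskip\noindent\textbf{Independence and domination.}
The sets $S_1,\dots,S_R,Z$ are independent, and by separation so is their union. Every node of $T$ is within distance $2$ of some $S_i$ or within distance $1$ of some $W_i$. In the latter case it is within distance $2$ of $Z$.

\smallskip\noindent\textbf{Runtime.}
The algorithm takes $O(R)+O(\log m+\log^*n)=O(\log\log n)$ rounds.
\end{proof}

\begin{remark}
Only the order of the ranks matters, and w.h.p.\ their first $O(\log n)$ bits determine it. The algorithm therefore also runs with messages of $O(\log n)$ bits.
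\end{remark}

\section{Ruling Sets in High Girth Graphs}\label{sec:girth}

This section is not needed for Theorem~\ref{thm:trees}. In a graph with cycles, the branches of a large connected set may meet. We therefore combine Lemma~\ref{lem:branch} with the standard thinning argument~\cite{Bec91,BEPS16} to replace Lemma~\ref{lem:drop}(c).

\begin{lemma}\label{lem:girth}
In the setting of Lemma~\ref{lem:drop}, let $G$ have girth at least $7$ and let $m\ge1$ be an integer. With probability at least $1-n2^{-m}$, every component of $G[W]$ has fewer than $M:=m(2m)^{28}$ nodes.
\end{lemma}

\begin{proof}
Say that a heavy node $x$ \emph{fails} if none of the events $E_{xu}$, $u\in N(x)$, occurs. Every node of $W$ fails, and whether $x$ fails depends only on ranks within distance $3$ of $x$. For fixed $x$, the events $E_{xu}$ depend on disjoint sets of ranks, since a shared node would yield a cycle of length at most $6$. Hence $x$ fails with probability at most $\exp(-\Delta^{1/4}/2)\le\Delta^{-15}$. If $\Delta\ge(2m)^4$, the first bound shows that $W$ is empty except with probability $ne^{-m}$.

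Now let $\Delta<(2m)^4$, and suppose that a component $C$ of $G[W]$ has at least $M\ge m\Delta^7$ nodes. A ball of radius $6$ has at most $\Delta^7$ nodes, and $C$ is connected. Starting from any node of $C$, we can therefore keep choosing a node of $C$ at distance exactly $7$ in $G$ from the set chosen so far, until we have $m$ nodes. These nodes all fail, have pairwise distance at least $7$, and are connected in the power graph $G^7$, whose degrees are at most $\Delta^7$. By Observation~\ref{obs:count}, at most $n\Delta^{14m}$ sets of $m$ heavy nodes have the last two properties. Within each of them the failures are independent. So $C$ exists with probability at most $n\Delta^{14m}\cdot\Delta^{-15m}\le n2^{-m}$.
\end{proof}

\begin{theorem}[Ghaffari and Grunau~\cite{GG24}]\label{thm:gg}
In graphs with at most $M$ nodes and distinct $O(\log M)$-bit identifiers, deterministic LOCAL algorithms compute an MIS in $\widetilde O(\log^{5/3}M)$ rounds and an $O(\log\log M)$-ruling set in $\widetilde O(\log M)$ rounds. Here $\widetilde O(f)$ stands for $O(f\cdot\poly\log f)$.
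\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Run Algorithm~\ref{alg:main} on the input graph, changing only the clean-up. The argument of Section~\ref{sec:proof} shows that if $Z$ is a $\beta$-ruling set of $H$ with $\beta\ge1$, then the output is a $(\beta+1)$-ruling set. On $W_{R+1}$, Theorem~\ref{thm:linial} gives an MIS in $O(\log^*n)$ rounds. By Lemma~\ref{lem:girth}, with $m$ as before, w.h.p.\ all other components of $H$ have fewer than $M=\poly\log n$ nodes. On them we run one of the two algorithms of Theorem~\ref{thm:gg}. Let $t$ be its running time and $\beta$ its domination distance.

It remains to supply short identifiers, which we do in the standard way~\cite{CKP19}. Apply Theorem~\ref{thm:linial} to the $2(t+\beta)$-th power of each component, and use the $O(M^2)$ colors as identifiers. They are distinct in every ball of radius $t+\beta$. Thus the outputs within distance $\beta$ of any node agree with those of an execution with globally distinct identifiers, and the result is a $\beta$-ruling set. The total time is $O(\log\log n+(t+\beta)\log^*n)$, which gives both bounds.
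\end{proof}

\end{document}
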